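\documentclass[a4paper,pra,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Quadratic corrections to semidefinite tests for quantum network topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The covariances generated in a quantum network decompose into positive semidefinite blocks, one for each source. This condition is optimal for unbounded outcomes, and it is the same for classical and quantum sources. Here we show that both features disappear for bounded outcomes. In every quantum network, with or without measurement settings, the blocks must satisfy additional quadratic inequalities. Stronger ones hold for classical networks and for quantum networks with bipartite sources. They lower the semidefinite thresholds of GHZ-type distributions for any number of parties. Conversely, we construct quantum models with binary outcomes that realize a decomposition up to a relative error controlled by the quantity that enters the correction. On square grids with $k$-partite sources, $k$ divisible by four, classical anticorrelations reach exactly $27/32$ of the semidefinite bound, while quantum ones reach a fraction $1-\Theta(k^{-1/2})$. Covariances of pairs of bits can therefore witness nonlocality without any inputs.
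\end{abstract}

\maketitle

Correlations carry information about their causes. When distant observers receive systems from independent sources, the pattern of connections restricts the statistics they can produce, whatever is emitted and whatever is measured. Such restrictions allow a proposed topology to be rejected from data alone, and they underlie forms of nonlocality that need no choice of measurement \cite{Fritz,Review}.

These restrictions are hard to derive, because independence makes the set of compatible distributions non-convex. The Finner inequality \cite{Finner} and inflation \cite{Inflation,QInflation} are general tools, and quantum inflation has recently been shown to be complete for trees \cite{XKR}. However, the programs that inflation requires grow rapidly with the network. A scalable alternative is the semidefinite test on the covariance matrix, found for classical networks by Kela \emph{et al.} \cite{Kela} and extended to quantum networks by {\AA}berg, Nery, Duarte and Chaves \cite{ANDC}. Later work solved this test for important families \cite{Kraft} and turned it into entanglement criteria \cite{Hansenne,Xu}. Beigi and Renou proved it beyond quantum theory, for scalar functions of the outcomes, when no two parties share two sources \cite{BR}. They also noted an obstacle to improving it: Gaussian random variables realize every matrix that passes. Yet an experiment with finitely many outcomes does not produce Gaussian variables, and for bits in the triangle network Gisin \emph{et al.} obtained a better bound by inflation \cite{Gisin}.

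In this work we use the boundedness of the outcomes to strengthen the test of \cite{ANDC} for arbitrary networks, with no data beyond means and covariances. The correction takes different forms for classical and quantum sources. We show that this difference is real, and we determine how much of the semidefinite bound survives on a family of regular networks. All proofs are given in the Supplemental Material below.

In the terminology of \cite{ANDC}, a network $G$ consists of sources or \emph{parents} $p_1,\dots,p_N$, and of observers or \emph{children} $c_1,\dots,c_M$. We let $\Pa_m$ be the set of indices of the parents of $c_m$. Child $c_m$ picks a setting $s_m$ and measures a POVM with finitely many outcomes on the systems it receives. A distribution is compatible with the quantum network if
\begin{equation}\label{eq:model}
P(x_1,\dots,x_M|s_1,\dots,s_M)=\Tr\big([A^{(1,s_1)}_{x_1}\otimes\cdots\otimes A^{(M,s_M)}_{x_M}][\rho_{p_1}\otimes\cdots\otimes\rho_{p_N}]\big)
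\end{equation}
for some states and POVMs on separable Hilbert spaces. The case without inputs corresponds to one setting per child. In a classical model the parents distribute independent random variables instead.

Let $\V_{m,s}$ be the space of real functions of the outcome of $c_m$ under setting $s$, and let $\V$ be the direct sum of these spaces. The covariance of two such functions is observable, unless they belong to different settings of the same child. By a \emph{decomposition} we mean a family of real positive semidefinite forms $R$ and $C_T$ on $\V$, where $T$ runs over the nonempty sets of parents, with three properties:
\begin{enumerate}
\item The sum $C=R+\sum_T C_T$ reproduces all observable covariances.
\item The form $R$ is block diagonal with respect to the spaces $\V_{m,s}$.
\item The form $C_T$ is supported on the children $c_m$ with $T\subseteq\Pa_m$.
\end{enumerate}
The test of \cite{ANDC} asks whether a decomposition exists. Only the blocks $C_n:=C_{\{n\}}$ appear there. This makes no difference to that test, since each $C_T$ can be added to the block of a member of $T$.

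For $f\in\V_{m,s}$ and $S\subseteq\Pa_m$ we define
\begin{equation}\label{eq:ve}
v_S:=\sum_{\emptyset\neq T\subseteq S}C_T(f,f),\qquad
e_S:=\sum_{\emptyset\neq T\subseteq S}\max_{g}\big[2C_T(f,g)-C_T(g,g)\big],
\end{equation}
where $g$ ranges over $\bigoplus_{m'\neq m}\bigoplus_{s'}\V_{m',s'}$. Thus $v_S$ is the variance of $f$ that the decomposition attributes to the parents in $S$. The \emph{explained variance} $e_S\in[0,v_S]$ is the part of it that the other children can predict by linear regression within each block.

\begin{Proposition}\label{P1}
Let $P$ be compatible with the quantum network $G$. Then its covariances have a decomposition such that
\begin{equation}\label{eq:quantum}
v_S+v_{S'}+\frac{4\,e_S\,e_{S'}}{(3+|\mu|)^2}\le 1-\mu^2
\end{equation}
for every child $c_m$, every setting $s$, every $f\in\V_{m,s}$ with values in $[-1,1]$ and mean $\mu$, and all disjoint $S,S'\subseteq\Pa_m$.
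\end{Proposition}

Without its quadratic term, (\ref{eq:quantum}) is an immediate consequence of the decomposition. The new term says that a bit must waste some of its variance if it depends on two groups of parents in a way that the other children can see. This resembles the theorem of Friedgut, Kalai and Naor that an almost linear Boolean function depends essentially on one variable \cite{FKN}, which has a version for qubits in the maximally mixed state \cite{MO}.

As an application, take the $k$-complete network, which has a parent for every set of $k$ children, with $2\le k<M$. Suppose that the outcomes are $\pm1$, with a common mean $\mu\in(-1,1)$ and a common covariance $\chi\geq0$ for all pairs. This covers the GHZ-type distributions studied in \cite{ANDC,Kraft}. The semidefinite test accepts them precisely when $(M-1)\chi\le(k-1)(1-\mu^2)$ \cite{Kraft}. Proposition \ref{P1} strictly lowers this threshold for all $M$, $k$ and $\mu$.

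In two important cases the explained variance can be replaced by the full variance, with a larger coefficient.

\begin{Proposition}\label{P2}
Let $P$ be compatible either with a classical model on an arbitrary network, or with a quantum model on a network whose parents connect distinct pairs of children. Then its covariances have a decomposition such that, for all $f$, $S$ and $S'$ as in Proposition \ref{P1},
\begin{equation}\label{eq:classical}
v_S+v_{S'}+\frac{v_S\,v_{S'}}{(1+|\mu|)^2}\le 1-\mu^2 .
\end{equation}
\end{Proposition}

Consider bipartite quantum sources on the edges of a $d$-regular graph. Suppose that the outcomes are $\pm1$ with mean $\mu$, and that $|\Cov(x_m,x_{m'})|\ge\chi\geq 0$ on every edge. Proposition \ref{P2} then gives
\begin{equation}\label{eq:graph}
d\chi+\Big\lfloor\frac{d^2}{4}\Big\rfloor\frac{\chi^2}{(1+|\mu|)^2}\le1-\mu^2,
\end{equation}
whereas the semidefinite test gives only $d\chi\le1-\mu^2$. For the triangle, (\ref{eq:graph}) is the inequality of \cite{Gisin} for symmetric distributions, which outperformed the semidefinite test in the comparison made in \cite{ANDC}. It now extends to every degree. For unbiased bits and even $d$, the threshold drops from $1/d$ to $2(\sqrt2-1)/d\approx0.83/d$. A classical model attains $2^{1/d}-1>0.69/d$, so little room is left, and none for $d=2$.

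The constraints (\ref{eq:quantum}) and (\ref{eq:classical}) are not convex in the blocks, but any subset of them defines a valid test. For bipartite parents and binary outcomes without settings, convexity can be restored. Positivity of a block then reads $\Cov(x_m,x_{m'})^2\le C_n(x_m,x_m)C_n(x_{m'},x_{m'})$. Together with (\ref{eq:classical}), this is a geometric program in the diagonal entries, which is convex in their logarithms.

Next we ask whether the explained variance is merely an artifact of the proof. For binary outcomes we label the pairs $(m,s)$ by $\alpha$, and write $x_\alpha=\pm1$ for the outcome. The following converse shows that the semidefinite test is almost exact for quantum networks when the explained variances are small.

\begin{Proposition}\label{P3}
Let $G$ be any network. Let $C=\sum_nC_n$ be a real matrix with $C_{\alpha\alpha}=1$, where $C_n$ is supported on the indices that belong to children of $p_n$ and is positive definite there. For $\alpha=(m,s)$, let $E_\alpha$ be the explained variance $e_{\Pa_m}$ of $x_\alpha$, and put $\eta_\alpha:=1-E_\alpha/(2-E_\alpha)$. Then $G$ has a quantum model with unbiased outcomes $\pm1$ such that, for $\alpha$ and $\beta$ belonging to different children,
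\begin{equation}\label{eq:converse}
\Cov(x_\alpha,x_\beta)=\theta_{\alpha\beta}\,C_{\alpha\beta},\qquad \sqrt{\eta_\alpha\eta_\beta}\le\theta_{\alpha\beta}\le1 .
\end{equation}
\end{Proposition}

In this model each parent emits a squeezed state with position covariance $C_n$. Each child combines its incoming modes into one and measures $|0\rangle\langle1|+|1\rangle\langle0|$ on it. When $E_\alpha$ is small, the combined mode is close to the vacuum, on which this bounded observable acts exactly like the position operator. A quantum bit can thus respond almost linearly to several sources at once, which (\ref{eq:classical}) forbids for a classical bit.

To quantify this, call a network \emph{$(d,k)$-regular} if every child has $d$ parents, every parent has $k\ge2$ children, and two children share at most one parent. An example is the grid $\{1,\dots,k\}^d$ with a parent on each line parallel to an axis. The children have no settings and output $\pm1$, with arbitrary means. Their task is to achieve $\Cov(x_m,x_{m'})\le-\chi$ for all pairs with a common parent, and their score is
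\begin{equation}
\gamma:=d(k-1)\chi .
\end{equation}
The largest score accepted by the semidefinite test is $1$. Let $\gamma_{\rm cl}$ and $\gamma_{\rm q}$ be the suprema over classical and quantum models.

\begin{Proposition}\label{P4}
For every $(d,k)$-regular network with even $d$,
\begin{equation}\label{eq:gamma}
\gamma_{\rm cl}\le\frac{27}{32},\qquad\qquad 1-\sqrt{\frac2k}\;\le\;\gamma_{\rm q}\;\le\;\exp\Big(-\frac{1}{441\sqrt k}\Big).
\end{equation}
The classical bound is attained if $d=2$ and $k$ is divisible by four. Moreover, $\gamma_{\rm q}>27/32$ for all $k\ge60$.
\end{Proposition}

Hence the semidefinite test overestimates the quantum score by $\Theta(k^{-1/2})$, uniformly in $d$, and the classical score by a constant. In particular, (\ref{eq:classical}) is a Bell-type test that quantum networks can violate. For large $k$ the violation survives any uniform photon loss below $5/32$, without postselection. Nonlocality without inputs is well known \cite{Fritz}, and it has recently been found in the triangle with binary outcomes \cite{Don}. Those examples rely on the joint statistics of three or more bits. Here covariances of pairs of bits suffice, at the price of a large network.

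In summary, bounded outcomes impose quadratic constraints on the covariance decomposition of every quantum network. These strengthen the semidefinite test, and their classical counterparts separate classical from quantum sources on the same data.

Several questions remain. We have not optimized the coefficient in (\ref{eq:quantum}) or the upper constant in (\ref{eq:gamma}), and we have not determined $\gamma_{\rm cl}$ for $d>2$. It would also be interesting to extend Proposition \ref{P3} to more outcomes, and to find the smallest network in which pair covariances of bits reveal nonlocality.

\clearpage
\begin{center}{\large\bf Supplemental Material}\end{center}

\section{Brief summary: Semidefinite decompositions for quantum networks}\label{S1}

We first rederive the decomposition of \cite{ANDC}. We replace the telescopic sum used there by the Efron--Stein expansion \cite{ES}, which does not require an ordering of the parents.

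Each source can be purified, with the purifying system given to one of its children, who ignores it. We may therefore assume a pure global state $\psi=\psi_1\otimes\cdots\otimes\psi_N$, and we write $\av O:=\langle\psi|O|\psi\rangle$. The system sent from $p_n$ to $c_m$ is called register $(m,n)$. For $f\in\V_{m,s}$ put $A(f):=\sum_xf(x)A^{(m,s)}_x$, and extend this linearly to $\V$.

The maps $\EE_n(O):=\langle\psi_n|O|\psi_n\rangle\otimes\hat1_{p_n}$ are commuting, unital and positive. For a set $T$ of parents define
\begin{equation}
O_T:=\prod_{n\in T}(\mathrm{id}-\EE_n)\prod_{n\notin T}\EE_n\,(O),\qquad
\Pi_T:=\bigotimes_{n\in T}\big(\hat 1-|\psi_n\rangle\langle\psi_n|\big)\otimes\bigotimes_{n\notin T}|\psi_n\rangle\langle\psi_n| .
\end{equation}
The $\Pi_T$ are orthogonal projectors that sum to the identity, and $O_T\psi=\Pi_TO\psi$. Suppose that $O$ is Hermitian and acts on $c_m$. Then $O_T$ is Hermitian, acts only on the registers $(m,n)$ with $n\in T$, and vanishes unless $T\subseteq\Pa_m$. Consequently, the forms
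\begin{equation}\label{eq:CT}
C_T(f,g):=\mathrm{Re}\,\av{A(f)_T\,A(g)_T},\qquad T\neq\emptyset,
\end{equation}
are positive semidefinite and have the required supports. Their sum is $\mathrm{Re}\av{A(f)A(g)}-\av{A(f)}\av{A(g)}$, which is the observed covariance when $f$ and $g$ belong to different children. On each $\V_{m,s}$ the missing part is $R(f,g):=\av{A(fg)}-\mathrm{Re}\av{A(f)A(g)}$. It is positive semidefinite because
\begin{equation}
A(f^2)-A(f)^2=\sum_x\big(f(x)-A(f)\big)A^{(m,s)}_x\big(f(x)-A(f)\big)\ge0 .
\end{equation}
We have thus obtained a decomposition.

The same construction applies to a classical model. There $A(f)$ is the conditional expectation of $f$ given the variables of the parents, and $\EE_n$ averages over the variable of $p_n$.

\section{Proof of Proposition 1 in the main text}\label{S2}

\subsection{Technical Lemma}

Fix $f\in\V_{m,s}$ with $|f|\le1$, and disjoint sets $S,S'\subseteq\Pa_m$. With $A:=A(f)$, define
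\begin{equation}\label{eq:aD}
a:=\sum_{\emptyset\ne T\subseteq S}A_T,\qquad a':=\sum_{\emptyset\ne T\subseteq S'}A_T,\qquad D:=1-\mu^2-v_S-v_{S'},
\end{equation}
where $v_S=\av{a^2}$ and $v_{S'}=\av{a'^2}$ refer to the decomposition (\ref{eq:CT}). The following lemma is used again in Section \ref{S5}, where we need it for non-Hermitian operators.

\begin{Lemma}\label{L1}
Let $X$ and $X'$ be bounded operators that act on children other than $c_m$, with $\av X=\av{X'}=0$. Assume that $X$ involves only registers sent by parents in $S$, and $X'$ only registers sent by parents in $S'$. Then
\begin{equation}\label{eq:L1}
2\,|\av{Xa}\av{X'a'}|\le\sqrt D\,\Big[(2+|\mu|)\,\|X^\dagger\psi\|\,\|X'^\dagger\psi\|+\|X\psi\|\,\|X'\psi\|\Big].
\end{equation}
\end{Lemma}

\begin{proof}
Let $L:=\mu+a+a'$. The operator $\mu+a=\prod_{n\notin S}\EE_n(A)$ is a contraction, and so is $\mu+a'$. Hence $\|L\|\le2+|\mu|$. The vector $L\psi$ is an orthogonal projection of $A\psi$, so
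\begin{equation}
\av{AL}=\av{L^2}=\mu^2+v_S+v_{S'} .
\end{equation}
Give $c_m$ an auxiliary qubit in the state $|0\rangle$, which we include in $\psi$, and set $U:=A\otimes\sigma_z+\sqrt{\hat1-A^2}\otimes\sigma_x$. Then $U$ is Hermitian, $U^2=\hat1$, and $\av{UL}=\av{AL}$. It follows that
\begin{equation}
\|(L-U)\psi\|^2=\av{L^2}-2\av{AL}+1=D .
\end{equation}

We evaluate $\av{Z(L^2-\hat1)}$ for $Z:=XX'$ in two ways. First, expand $L^2-\hat1$. Every term other than $2aa'$ acts trivially on the parents in $S$ or on those in $S'$. Such a term contributes a factor $\av X=0$ or $\av{X'}=0$, because $\psi$ is a product over the parents. Therefore
\begin{equation}
\av{Z(L^2-\hat1)}=2\av{Xa}\av{X'a'} .
\end{equation}
Second, $L^2-\hat1=L(L-U)+(L-U)U$, and $Z$ commutes with both $L$ and $U$. Therefore
\begin{equation}
\av{Z(L^2-\hat1)}=\big\langle LZ^\dagger\psi\big|(L-U)\psi\big\rangle+\big\langle(L-U)\psi\big|UZ\psi\big\rangle .
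\end{equation}
The modulus of the right hand side is at most $\sqrt D\,(\|L\|\,\|Z^\dagger\psi\|+\|Z\psi\|)$. Both vector norms factorize over $S$ and $S'$, which gives (\ref{eq:L1}).
\end{proof}

\subsection{Quadratic constraints for quantum networks}

We use the decomposition (\ref{eq:CT}). For each nonempty $T\subseteq S$, let $g_T$ be a maximizer in (\ref{eq:ve}). It exists because $C_T$ is a positive semidefinite form on a finite-dimensional space. Stationarity under rescaling of $g_T$ shows that $C_T(f,g_T)=C_T(g_T,g_T)$, and that this number is the maximum.

Put $X:=\sum_{\emptyset\neq T\subseteq S}A(g_T)_T$. This operator is Hermitian, has mean zero, and acts only on registers sent by $S$ to children other than $c_m$. Orthogonality of the $\Pi_T$ gives $\av{Xa}=\|X\psi\|^2=e_S$. Define $X'$ in the same way for $S'$. Lemma \ref{L1} yields
\begin{equation}
2e_Se_{S'}\le(3+|\mu|)\sqrt{D\,e_Se_{S'}} .
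\end{equation}
Since $D\ge0$, this implies $D\ge4e_Se_{S'}/(3+|\mu|)^2$, which is (\ref{eq:quantum}). \hfill$\square$

\emph{Remark:} The set of means and covariances accepted by Proposition \ref{P1} is closed. The blocks are bounded in terms of the observed variances, so a sequence of decompositions has a convergent subsequence. Moreover, $v_S$ is continuous in the blocks, while $e_S$ is nonnegative and lower semicontinuous. Hence (\ref{eq:quantum}) passes to the limit.

\section{Proof of Proposition 2 in the main text}\label{S3}

\subsection{An inequality for five bits}

For stationary one-dependent processes, the next bound is due to Gandolfi, Keane and de Valk \cite{GKV}. Related inequalities were obtained for the hexagon in \cite{Gisin}. We need a non-stationary form, which we will apply to copies of a single child.

\begin{Lemma}\label{L2}
Let $y_1,\dots,y_5\in\{\pm1\}$ have the common mean $\mu$. Assume that $(y_1,\dots,y_{j-1})$ is independent of $(y_{j+1},\dots,y_5)$ for $j=2,3,4$. With $\chi_j:=\Cov(y_j,y_{j+1})$,
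\begin{equation}
\chi_2+\chi_3+\frac{\chi_1\chi_4}{(1+|\mu|)^2}\le1-\mu^2 .
\end{equation}
\end{Lemma}

\begin{proof}
The variable $\tau:=(y_3-y_2)(y_3-y_4)=1-y_2y_3-y_3y_4+y_2y_4$ is nonnegative, and $\EE\tau=1-\mu^2-\chi_2-\chi_3$. Multiply $\tau$ by $(y_1-\mu)(y_5-\mu)$ and take the expectation. By independence, the first three terms vanish and the last gives $\chi_1\chi_4$. Since $(y_1-\mu)(y_5-\mu)\le(1+|\mu|)^2$, we obtain $\chi_1\chi_4\le(1+|\mu|)^2\,\EE\tau$.
\end{proof}

\subsection{Classical networks}

Take the decomposition of Section \ref{S1}. Let $\omega$ and $\omega'$ collect the variables of the parents in $S$ and $S'$, and let $h(\omega,\omega')\in[-1,1]$ be the conditional expectation of $f$. Draw independent copies $\omega_1,\omega_2,\omega_3$ and $\omega_1',\omega_2',\omega_3'$. Given these, draw $y_1,\dots,y_5\in\{\pm1\}$ independently with the means
\begin{equation}
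h(\omega_1,\omega'_1),\quad h(\omega_2,\omega'_1),\quad h(\omega_2,\omega'_2),\quad h(\omega_3,\omega'_2),\quad h(\omega_3,\omega'_3).
\end{equation}
The hypotheses of Lemma \ref{L2} hold. Two neighbours that share $\omega$ have covariance $\mathrm{Var}\,\EE[f|\omega]=v_S$, and similarly for $\omega'$. Thus $\chi_2=\chi_4=v_S$ and $\chi_1=\chi_3=v_{S'}$, which gives (\ref{eq:classical}).

\subsection{Quantum networks with bipartite sources}

Here we use a different decomposition. It is built from the symmetric inner product $\Tr(\rho^{1/2}a\rho^{1/2}b)$, which is familiar from the study of quantum maximal correlation \cite{Beigi}.

Restrict each register to the support of its reduced state, which changes no probabilities. In the Schmidt bases we have $\psi_n=\sum_j\sqrt{r_j}|j\rangle|j\rangle$, and both reduced states equal $\rho_n=\sum_jr_j|j\rangle\langle j|$. Define a linear map $\Phi_n$ on $\V$ by
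\begin{equation}
\Phi_n(f):=\rho_n^{1/4}A(f)_{\{n\}}\rho_n^{1/4}\qquad\text{and}\qquad\Phi_n(f):=\rho_n^{1/4}\big(A(f)_{\{n\}}\big)^{\mathsf T}\rho_n^{1/4}
\end{equation}
on the first and the second child of $p_n$, respectively, and by zero on all other children. The values of $\Phi_n$ are Hermitian Hilbert--Schmidt operators. Hence $\tilde C_n(f,g):=\Tr[\Phi_n(f)\Phi_n(g)]$ is real and positive semidefinite.

These blocks form a decomposition. For $f$ and $g$ on the two children of $p_n$, the identity $\langle\psi_n|a\otimes b|\psi_n\rangle=\Tr(\rho_n^{1/2}a\rho_n^{1/2}b^{\mathsf T})$ shows that $\tilde C_n(f,g)=\Cov(f,g)$, since these children share no other parent. For $f\in\V_{m,s}$, the inequality $2\sqrt{r_jr_l}\le r_j+r_l$ gives $\tilde C_n(f,f)\le C_n(f,f)$. Therefore $\tilde R:=\Cov-\sum_n\tilde C_n$, defined on each $\V_{m,s}$ separately, is positive semidefinite.

Now fix $f$, $S$ and $S'$, and let $A$, $a$ and $a'$ be as in (\ref{eq:aD}). Put $\sigma:=\bigotimes_{n\in S}\rho_n$, $\sigma':=\bigotimes_{n\in S'}\rho_n$ and $B:=\prod_{n\notin S\cup S'}\EE_n(A)$. Consider five observers, each holding a copy of the registers $(m,n)$ with $n\in S\cup S'$, prepared as follows.
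\begin{itemize}
\item The pairs of observers $(2,3)$ and $(4,5)$ each share $\bigotimes_{n\in S}\psi_n$.
\item The pairs $(1,2)$ and $(3,4)$ each share $\bigotimes_{n\in S'}\psi_n$.
\item The remaining registers of observers $1$ and $5$ are in the states $\sigma$ and $\sigma'$, respectively.
\end{itemize}
Odd observers measure $(\hat1\pm B)/2$, and even observers measure $(\hat1\pm B^{\mathsf T})/2$. The outcomes satisfy the hypotheses of Lemma \ref{L2}, with
\begin{equation}
\chi_2=\chi_4=\Tr(\sigma^{1/2}a\sigma^{1/2}a),\qquad\chi_1=\chi_3=\Tr(\sigma'^{1/2}a'\sigma'^{1/2}a') .
\end{equation}
Expand $a$ as in (\ref{eq:aD}). If $n\in T\setminus T'$, then $A_{T'}$ acts trivially on register $(m,n)$ and $\EE_n(A_T)=0$, so $\Tr(\sigma^{1/2}A_T\sigma^{1/2}A_{T'})=0$. All cross terms thus vanish, and the diagonal terms are nonnegative. Keeping only the singletons gives $\chi_2\ge\sum_{n\in S}\tilde C_n(f,f)$, and likewise for $\chi_1$ and $S'$. Lemma \ref{L2} now yields (\ref{eq:classical}) for the blocks $\tilde C_n$. \hfill$\square$

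\section{Proof of Proposition 3 in the main text}\label{S4}

We use the Wigner representation \cite{Weedbrook} with $[\hat q,\hat p]=2i$, so that the vacuum has unit variances.

\subsection{States and measurements}

Parent $p_n$ prepares one mode $(\hat q_{n,\alpha},\hat p_{n,\alpha})$ for each index $\alpha$ in the support of $C_n$, and sends it to the child to which $\alpha$ belongs. The joint wave function of these modes is proportional to $\exp(-q^{\mathsf T}C_n^{-1}q/4)$. Its Wigner function is a centered Gaussian in which positions and momenta are independent, with covariances $C_n$ and $C_n^{-1}$.

Fix $\alpha=(m,s)$. For $n\in\Pa_m$, let $H_n$ be the inverse of the diagonal block of $C_n^{-1}$ that belongs to $c_m$. This is a Schur complement of $C_n$, so $(H_n)_{\alpha\alpha}=\min_gC_n(x_\alpha-g,x_\alpha-g)$ with $g$ as in (\ref{eq:ve}). Summing over $n$ gives $\sum_n(H_n)_{\alpha\alpha}=1-E_\alpha>0$. Define
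\begin{equation}
\hat Q_\alpha:=\sum_{n\in\Pa_m}\hat q_{n,\alpha},\qquad
\hat P_\alpha:=\frac1{1-E_\alpha}\sum_{n\in\Pa_m}\sum_{\alpha'}(H_n)_{\alpha\alpha'}\,\hat p_{n,\alpha'},
\end{equation}
where $\alpha'$ runs over the indices of $c_m$. Then
\begin{equation}
[\hat Q_\alpha,\hat P_\alpha]=2i,\qquad\av{\hat Q_\alpha\hat Q_\beta}=C_{\alpha\beta},\qquad
\av{\hat P_\alpha^2}=\frac{\sum_n(H_nH_n^{-1}H_n)_{\alpha\alpha}}{(1-E_\alpha)^2}=\frac1{1-E_\alpha}.
\end{equation}
Thus $(\hat Q_\alpha,\hat P_\alpha)$ is a mode held by $c_m$. Under setting $s$ the child measures $(\hat1\pm A_\alpha)/2$, where $A_\alpha:=|0\rangle\langle1|+|1\rangle\langle0|$ in the Fock basis of this mode.

\subsection{The resulting covariances}

The operator $A_\alpha$ is the anticommutator of $\hat Q_\alpha$ with the vacuum projector, whose Weyl symbol is $2e^{-(Q^2+P^2)/2}$. The symbol of $A_\alpha$ is therefore $4Q\,e^{-(Q^2+P^2)/2}$. It is odd, so the outcomes are unbiased.

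Let $\alpha$ and $\beta$ belong to different children, and let $K$ and $\Lambda$ be the $2\times2$ covariance matrices of $(Q_\alpha,Q_\beta)$ and $(P_\alpha,P_\beta)$. Write $\kappa:=C_{\alpha\beta}$, so that $\det(\hat1+K)=4-\kappa^2$. Gaussian integration gives
\begin{equation}
\EE\big[Q_\alpha Q_\beta\,e^{-(Q_\alpha^2+Q_\beta^2)/2}\big]=\frac{[\hat1-(\hat1+K)^{-1}]_{\alpha\beta}}{\sqrt{\det(\hat1+K)}}=\frac{\kappa}{(4-\kappa^2)^{3/2}},\qquad
\EE\big[e^{-(P_\alpha^2+P_\beta^2)/2}\big]=\frac1{\sqrt{\det(\hat1+\Lambda)}} .
\end{equation}
Hence
\begin{equation}\label{eq:theta}
\av{A_\alpha A_\beta}=\theta_{\alpha\beta}\,\kappa,\qquad\theta_{\alpha\beta}=\frac{16}{(4-\kappa^2)^{3/2}\sqrt{\det(\hat1+\Lambda)}} .
\end{equation}
Bounding the determinant by the product of its diagonal entries gives
\begin{equation}\label{eq:thetalow}
\theta_{\alpha\beta}\ge\frac2{\sqrt{(1+\Lambda_{\alpha\alpha})(1+\Lambda_{\beta\beta})}}=\sqrt{\eta_\alpha\eta_\beta}.
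\end{equation}
In the other direction, the uncertainty relation for the two modes implies that $K$ is invertible and $\Lambda\ge K^{-1}$. Thus $\det(\hat1+\Lambda)\ge(4-\kappa^2)/(1-\kappa^2)$, and $\theta_{\alpha\beta}\le\sqrt{1-\kappa^2}/(1-\kappa^2/4)^2$. This is at most $1$, since $(1-\kappa^2/4)^4\ge1-\kappa^2$. \hfill$\square$

\section{Regular networks and proof of Proposition 4 in the main text}\label{S5}

\subsection{Geometric means}

Consider a $(d,k)$-regular network, a score $\gamma>0$, and any decomposition. The covariance of two children of $p_n$ comes from $C_n$ alone. In particular, all the numbers $v_{m,n}:=C_n(x_m,x_m)$ with $n\in\Pa_m$ are positive. Let $\nu_m$ be their geometric mean over the parents of $c_m$, and let $\nu^{(n)}$ be their geometric mean over the children of $p_n$. Define
\begin{equation}\label{eq:eps}
\epsilon_n:=\frac1k\sum_{m,m'}\frac{C_n(x_m,x_{m'})}{\sqrt{v_{m,n}v_{m',n}}}\ge0,
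\end{equation}
where the sum is over the children of $p_n$. The inequality of arithmetic and geometric means, applied to the off-diagonal terms, gives $\epsilon_n\le1-(k-1)\chi/\nu^{(n)}$. Equivalently,
\begin{equation}\label{eq:source}
\gamma\le d\,\nu^{(n)}(1-\epsilon_n).
\end{equation}
By regularity, the $\nu_m$ and the $\nu^{(n)}$ have the same geometric mean. Hence some child satisfies $\nu_m\ge(k-1)\chi$. For $k=2$ this also follows from the weaker assumption $|\Cov|\ge\chi$, since the determinant of each block is nonnegative.

Since $d\nu_m\le\sum_nv_{m,n}\le1$, the semidefinite test implies $\gamma\le1$. It accepts $\gamma=1$ with the blocks $(k\hat1-J)/[d(k-1)]$, where $J$ is the $k\times k$ matrix of ones.

\subsection{Classical networks and bipartite sources}

Assume (\ref{eq:classical}), and take a child with $\nu_m\ge(k-1)\chi$. Average (\ref{eq:classical}) over all $S\subseteq\Pa_m$ of size $\lfloor d/2\rfloor$, with $S'$ the complement. Use $v_S\ge\sum_{n\in S}v_{m,n}$, and apply the inequality of the means to the linear and quadratic terms separately. The result is
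\begin{equation}\label{eq:child}
d\nu_m+\Big\lfloor\frac{d^2}4\Big\rfloor\frac{\nu_m^2}{u^2}\le1-\mu^2=2u-u^2,\qquad u:=1+|\mu|,
\end{equation}
where $\mu$ is the mean of this child. For $k=2$ this proves (\ref{eq:graph}).

For even $d$, (\ref{eq:child}) reads $(u+d\nu_m/2u)^2\le2u$. Therefore
\begin{equation}
\gamma\le d\nu_m\le2u\big(\sqrt{2u}-u\big)\le\frac{27}{32},
\end{equation}
with the maximum at $u=9/8$.

To attain this value for $d=2$ and $k$ divisible by four, let each parent mark a uniformly random set of $3k/4$ of its children. A child outputs $+1$ if and only if both of its parents mark it. Two indicators of marks from the same parent have covariance $-\frac{3}{16(k-1)}$. The other parents of the two children are distinct, so their outputs have covariance $-4\,(\frac34)^2\frac3{16(k-1)}=-\frac{27}{64(k-1)}$. This gives $\gamma=27/32$.

The classical model mentioned after (\ref{eq:graph}) is similar. Each parent marks both of its children with probability $2^{-1/d}$, and a child outputs $+1$ if and only if all of its parents mark it. The outputs are unbiased, and neighbours have covariance $2^{1/d}-1$.

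\subsection{Quantum lower bound}

For $0<\epsilon<1$, put $r:=(1-\epsilon)/(k-1)$ and $C_n:=[(1+r)\hat1-rJ]/d$. The eigenvalues of this block are $\epsilon/d$ and, with multiplicity $k-1$, $(1+r)/d$. In the notation of Section \ref{S4},
\begin{equation}
\frac1{1-E_\alpha}=\frac{(C_n^{-1})_{\alpha\alpha}}d=\frac1{k\epsilon}+\frac{k-1}{k(1+r)}=1+\frac{(1-\epsilon)^2}{\epsilon(k-\epsilon)} .
\end{equation}
Proposition \ref{P3} then gives
\begin{equation}\label{eq:lower}
\gamma_{\rm q}\ge(1-\epsilon)\Big[1+\frac{(1-\epsilon)^2}{2\epsilon(k-\epsilon)}\Big]^{-1}\ge1-\epsilon-\frac1{2k\epsilon}.
\end{equation}
The choice $\epsilon=1/\sqrt{2k}$ yields $1-\sqrt{2/k}$. For $\epsilon=0.08$ and $k\ge60$, the first bound in (\ref{eq:lower}) exceeds $0.92/1.0883>0.845>27/32$.

\emph{Remark concerning loss:} Take $(\sqrt d\,\hat q_{n,\alpha},\hat p_{n,\alpha}/\sqrt d)$ as the physical modes. The measured mode is then their equal superposition. A transmission $t$ on every link replaces $K$ by $tK+(1-t)\hat1$, and $\Lambda$ by $t\Lambda+(1-t)\hat1$. This multiplies $\kappa$ by $t$ and does not increase $\Lambda_{\alpha\alpha}$. By (\ref{eq:theta}) and the inequality in (\ref{eq:thetalow}), the score is still at least $t(1-\sqrt{2/k})$.

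\subsection{Quantum upper bound}

The argument has two parts. A score close to $1$ requires strong squeezing, which forces the individual registers to be mixed. Lemma \ref{L1} then converts this mixedness into wasted variance. The first part is in the spirit of the bounds on extreme spin squeezing in \cite{SM}.

We may assume finite dimensions, since truncating the states and compressing the POVMs changes the covariances arbitrarily little. We use the decomposition (\ref{eq:CT}), and fix a parameter $\lambda>0$ to be chosen later.

\emph{Splitting an observable.} Fix $n\in\Pa_m$, and abbreviate $b:=A(x_m)_{\{n\}}$ and $v:=v_{m,n}=\av{b^2}$. Write the Schmidt decomposition between register $(m,n)$ and the rest of the source as $\psi_n=\sum_j\sqrt{r_j}|j\rangle|\bar j\rangle$. Complete $\{|j\rangle\}$ to a basis, with $r_j=0$ for the added vectors. For $r_l>0$ let $t_{jl}:=r_j/(r_j+\lambda^2r_l)$, and define
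\begin{equation}
X:=\sum_{r_j,r_l>0}b_{jl}t_{jl}\sqrt{\frac{r_l}{r_j}}\,|\bar l\rangle\langle\bar j|,\qquad
Y:=\sum_{j}\sum_{r_l>0}b_{jl}(1-t_{jl})|j\rangle\langle l|,\qquad
w:=\sum_j\sum_{r_l>0}|b_{jl}|^2r_lt_{jl}.
\end{equation}
This is a finite-dimensional form of the resolvent construction of Tomita--Takesaki theory \cite{Takesaki}. The operator $X$ acts on the other children, $Y$ acts on $c_m$, and $0\le w\le v$.

The components of $b\psi_n$, $X\psi_n$ and $Y\psi_n$ along $|j\rangle|\bar l\rangle$ equal $b_{jl}\sqrt{r_l}$ multiplied by $1$, $t_{jl}$ and $1-t_{jl}$, respectively. The identity $r_j(1-t_{jl})=\lambda^2r_lt_{jl}$ gives $Y^\dagger\psi=\lambda^2X^\dagger\psi$ and $\lambda^2\|X^\dagger\psi\|^2=\sum|b_{jl}|^2r_lt_{jl}(1-t_{jl})$. Also $\av X=\av b/(1+\lambda^2)=0$. We conclude that
\begin{gather}
\av{Xb}=\av{X^\dagger b}=w,\qquad\|X\psi\|^2+\lambda^2\|X^\dagger\psi\|^2=w,\label{eq:X}\\
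\av{[b,Y]}=v-w-\lambda^2w,\qquad\|Y\psi\|^2\le v,\qquad\|Y^\dagger\psi\|^2\le\lambda^2v.\label{eq:Y}
\end{gather}
We now restore the indices $(m,n)$, and put $\phi_{m,n}:=1-w_{m,n}/v_{m,n}\in[0,1]$.

\emph{The constraint at a parent.} Sum over the children of $p_n$ to form $\mathbf b:=\sum_mb_{m,n}/\sqrt{v_{m,n}}$ and $\mathbf Y:=\sum_mY_{m,n}/\sqrt{v_{m,n}}$. By (\ref{eq:eps}), $\|\mathbf b\psi\|^2=k\epsilon_n$. Operators of different children commute, so (\ref{eq:Y}) gives
\begin{equation}
\|\mathbf Y^\dagger\psi\|\le\lambda k,\qquad
\|\mathbf Y\psi\|^2=\|\mathbf Y^\dagger\psi\|^2+\av{[\mathbf Y^\dagger,\mathbf Y]}\le\lambda^2k^2+k,\qquad
\av{[\mathbf b,\mathbf Y]}\ge\sum_m(\phi_{m,n}-\lambda^2).
\end{equation}
Since $|\av{[\mathbf b,\mathbf Y]}|\le\|\mathbf b\psi\|(\|\mathbf Y\psi\|+\|\mathbf Y^\dagger\psi\|)$, we obtain
\begin{equation}\label{eq:parent}
\frac1k\sum_m\phi_{m,n}\le\lambda^2+\sqrt{\epsilon_n}\,\big(2\lambda\sqrt k+1\big).
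\end{equation}

\emph{The constraint at a child.} Split $\Pa_m$ into halves $S$ and $S'$, and let $D_m$ be the quantity $D$ in (\ref{eq:aD}) for $f=x_m$. Apply Lemma \ref{L1} with $X=\sum_{n\in S}X_{m,n}$ and $X'=\sum_{n\in S'}X_{m,n}^\dagger$. Both $X_{m,n}\psi$ and $X_{m,n}^\dagger\psi$ lie in the range of $\Pi_{\{n\}}$. Hence (\ref{eq:X}) adds up, with $w_S:=\sum_{n\in S}w_{m,n}$, to
\begin{equation}
\av{Xa}=w_S=\|X\psi\|^2+\lambda^2\|X^\dagger\psi\|^2,\qquad
\av{X'a'}=w_{S'}=\|X'^\dagger\psi\|^2+\lambda^2\|X'\psi\|^2 .
\end{equation}
By the Cauchy--Schwarz inequality, the bracket in (\ref{eq:L1}) is at most $(3/\lambda)\sqrt{w_Sw_{S'}}$. Therefore $D_m\ge\frac49\lambda^2w_Sw_{S'}$.

Put $z_{m,n}:=\sqrt{d\,v_{m,n}}$. For $z\ge0$ and $\phi\in[0,1]$ one has $z^2(1-\phi)\ge1-\phi-2|1-z|$. It follows that $w_S$ and $w_{S'}$ are both at least $\frac12-\zeta_m$, where $\zeta_m:=\frac1d\sum_{n\in\Pa_m}(\phi_{m,n}+2|1-z_{m,n}|)$. Thus
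\begin{equation}\label{eq:childq}
\sqrt{D_m}\ge\frac{2\lambda}3\Big(\frac12-\zeta_m\Big).
\end{equation}

\emph{Averaging.} Let $\delta:=-\ln\gamma$, and let a bar denote the average over all pairs $(m,n)$ with $n\in\Pa_m$. By regularity, this induces the uniform average on both parents and children. Taking logarithms in (\ref{eq:source}) gives $\delta\ge\bar\epsilon-\overline{\ln z^2}$. We have $-\ln z^2\ge2(1-z)=(1-z^2)+(1-z)^2$. Moreover, $\overline{1-z^2}\ge\bar D$, because $\sum_nv_{m,n}\le1-D_m$. Hence
\begin{equation}
\delta\ge\bar\epsilon+\bar D+\overline{(1-z)^2},
\end{equation}
and each of the three nonnegative terms is at most $\delta$.

We average (\ref{eq:parent}) and (\ref{eq:childq}), using the concavity of the square root, and find
\begin{equation}
\bar\zeta\le\lambda^2+\sqrt\delta\,\big(2\lambda\sqrt k+3\big),\qquad\sqrt\delta\ge\frac{2\lambda}3\Big(\frac12-\bar\zeta\Big).
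\end{equation}
Eliminating $\bar\zeta$ gives
\begin{equation}
\sqrt\delta\ge\frac{\lambda(1-2\lambda^2)}{3+4\lambda^2\sqrt k+6\lambda}.
\end{equation}
Choose $\lambda=k^{-1/4}/3$. The numerator is then at least $\frac7{27}k^{-1/4}$, and the denominator is at most $\frac{49}9$. Thus $\sqrt\delta\ge k^{-1/4}/21$, which is the upper bound in (\ref{eq:gamma}). \hfill$\square$

\section{Comparison with the semidefinite test and the inflation bound}\label{S6}

The GHZ-type distribution of \cite{ANDC,Kraft} gives probabilities $p$ and $q$ to the two constant strings of $M$ bits, and is uniform on the other strings. For outcomes $\pm1$ it has
\begin{equation}
|\mu|=|p-q|,\qquad\chi=1-(p-q)^2-\frac{2^M(1-p-q)}{2^M-2}.
\end{equation}
We show that, on the $k$-complete network, Proposition \ref{P1} rejects the semidefinite threshold $\chi_0=(k-1)(1-\mu^2)/(M-1)$.

Regard the blocks as matrices indexed by the outcomes $x_m$, and let $k_T$ be the number of common children of $T$. Then $k_T=k$ for singletons, and $k_T<k$ otherwise. Positivity of the blocks gives
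\begin{equation}
M(M-1)\chi=\sum_T\sum_{m\ne m'}C_T(x_m,x_{m'})\le\sum_T(k_T-1)\Tr\,C_T\le(k-1)M(1-\mu^2).
\end{equation}
At $\chi=\chi_0$ both inequalities are equalities. This forces $R=0$, $C_T=0$ for $|T|\ge2$, and $C_n=v_nJ$ for some $v_n\geq0$. Consequently $e_S=v_S$ for every child and every $S$, and $\sum_{n\in\Pa_m}v_n=1-\mu^2$.

At least two terms of the last sum are positive, since otherwise some pair would have covariance $1-\mu^2>\chi_0$. Let $S$ consist of one of these parents, and let $S'$ be its complement in $\Pa_m$. Then $v_S+v_{S'}=1-\mu^2$ and $e_Se_{S'}>0$, which violates (\ref{eq:quantum}). By the remark in Section \ref{S2}, a whole neighbourhood of the threshold is rejected.

For $k=2$, the improvement is given explicitly by (\ref{eq:graph}) with $d=M-1$. For example, the threshold for four unbiased bits drops from $1/3$ to $(\sqrt{17}-3)/4\approx0.281$. For $M=3$, put $E_1:=\mu$ and $E_2:=\chi+\mu^2$. Then (\ref{eq:graph}) becomes
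\begin{equation}
(1+2|E_1|+E_2)^2\le2(1+|E_1|)^3,
\end{equation}
which is the symmetric inequality of \cite{Gisin}. We do not claim that our tests dominate inflation for asymmetric data or on a fixed small network. Their advantage is that they hold in closed form for every network.

\begin{thebibliography}{99}
\bibitem{Fritz} T. Fritz, Beyond Bell's theorem: correlation scenarios, New J. Phys. \textbf{14}, 103001 (2012).
\bibitem{Review} A. Tavakoli, A. Pozas-Kerstjens, M.-X. Luo, and M.-O. Renou, Bell nonlocality in networks, Rep. Prog. Phys. \textbf{85}, 056001 (2022).
\bibitem{Finner} M.-O. Renou, Y. Wang, S. Boreiri, S. Beigi, N. Gisin, and N. Brunner, Limits on correlations in networks for quantum and no-signaling resources, Phys. Rev. Lett. \textbf{123}, 070403 (2019).
\bibitem{Inflation} E. Wolfe, R. W. Spekkens, and T. Fritz, The inflation technique for causal inference with latent variables, J. Causal Inference \textbf{7}, 20170020 (2019).
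\bibitem{QInflation} E. Wolfe, A. Pozas-Kerstjens, M. Grinberg, D. Rosset, A. Ac\'in, and M. Navascu\'es, Quantum inflation: a general approach to quantum causal compatibility, Phys. Rev. X \textbf{11}, 021043 (2021).
\bibitem{XKR} X. Xu, I. Klep, and M.-O. Renou, Quantum inflation and source-transfer hierarchies are complete for tree networks, arXiv:2609.19310.
\bibitem{Kela} A. Kela, K. von Prillwitz, J. {\AA}berg, R. Chaves, and D. Gross, Semidefinite tests for latent causal structures, IEEE Trans. Inf. Theory \textbf{66}, 339 (2020).
\bibitem{ANDC} J. {\AA}berg, R. Nery, C. Duarte, and R. Chaves, Semidefinite tests for quantum network topologies, Phys. Rev. Lett. \textbf{125}, 110505 (2020), arXiv:2002.05801.
\bibitem{Kraft} T. Kraft, C. Spee, X.-D. Yu, and O. G\"uhne, Characterizing quantum networks: insights from coherence theory, Phys. Rev. A \textbf{103}, 052405 (2021), arXiv:2006.06693.
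\bibitem{Hansenne} K. Hansenne and O. G\"uhne, Covariance matrix-based criteria for network entanglement, arXiv:2307.13480.
\bibitem{Xu} Z.-P. Xu, Characterizing arbitrary quantum networks in the noisy intermediate-scale quantum era, arXiv:2210.13751.
\bibitem{BR} S. Beigi and M.-O. Renou, Covariance decomposition as a universal limit on correlations in networks, IEEE Trans. Inf. Theory \textbf{68}, 384 (2022), arXiv:2103.14840.
\bibitem{Gisin} N. Gisin, J.-D. Bancal, Y. Cai, P. Remy, A. Tavakoli, E. Zambrini Cruzeiro, S. Popescu, and N. Brunner, Constraints on nonlocality in networks from no-signaling and independence, Nat. Commun. \textbf{11}, 2378 (2020), arXiv:1906.06495.
\bibitem{FKN} E. Friedgut, G. Kalai, and A. Naor, Boolean functions whose Fourier transform is concentrated on the first two levels, Adv. Appl. Math. \textbf{29}, 427 (2002).
\bibitem{MO} A. Montanaro and T. J. Osborne, Quantum boolean functions, arXiv:0810.2435.
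\bibitem{Don} E. Don, J. Bavaresco, P. Lipka-Bartosik, N. Gisin, N. Brunner, and A. Pozas-Kerstjens, The minimal example of quantum network Bell nonlocality, arXiv:2605.00981.
\bibitem{ES} B. Efron and C. Stein, The jackknife estimate of variance, Ann. Statist. \textbf{9}, 586 (1981).
\bibitem{GKV} A. Gandolfi, M. Keane, and V. de Valk, Extremal two-correlations of two-valued stationary one-dependent processes, Probab. Theory Relat. Fields \textbf{80}, 475 (1989).
\bibitem{Beigi} S. Beigi, A new quantum data processing inequality, J. Math. Phys. \textbf{54}, 082202 (2013).
\bibitem{Weedbrook} C. Weedbrook \emph{et al.}, Gaussian quantum information, Rev. Mod. Phys. \textbf{84}, 621 (2012).
\bibitem{SM} A. S. S{\o}rensen and K. M{\o}lmer, Entanglement and extreme spin squeezing, Phys. Rev. Lett. \textbf{86}, 4431 (2001).
\bibitem{Takesaki} M. Takesaki, \emph{Tomita's Theory of Modular Hilbert Algebras and its Applications}, Lecture Notes in Mathematics 128 (Springer, 1970).
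\end{thebibliography}

\end{document}
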